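\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\renewcommand\rho{\varrho}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\E{\mathbf E}
\newcommand\Var{\mathbf{Var}}
\newcommand\one{\mathbf 1}
\newcommand\R{\mathbb R}
\newcommand\mf{\mathfrak}
\newcommand\msf{\mathsf}

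\begin{document}

\title[The PAM's Total Mass: A Short Proof]{Small-Time Mass Asymptotics for the Parabolic Anderson Model: A Short Proof by It\^o's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaudreau Lamarre and Pan recently found the exact small-time behavior of the mean and the standard deviation of the total mass of the Stratonovich parabolic Anderson model (PAM) with fractional noise on a bounded domain. We give a short, self-contained proof of their theorem over its whole parameter range, including the construction of the total mass and the moment-critical case. The proof has three ingredients:\\
(1) {\bf Integrability:} It\^o's formula reduces self-intersections and mutual intersections to one occupation estimate for a single Brownian path.\\
(2) {\bf Renormalization:} The three regimes for the mean are read off the tail of one nonnegative function of one variable.\\
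(3) {\bf Fluctuations:} The mutual intersection local time has a deterministic bound of the right order once either starting point is integrated out.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Define nonnegative kernels on $\R$ by $\msf k_{1/2}=\delta_0$ and $\msf k_K(z)=K(2K-1)|z|^{2K-2}$ for $1/2<K\leq1$. The fractional noise with Hurst indices $H_0,H_1,\ldots,H_d$ is the centered Gaussian random distribution $\xi$ on $\R\times\R^d$ with covariance
\[\E\big[\xi(s,x)\xi(t,y)\big]=\msf h(s-t)\msf g(x-y),\qquad \msf h=\msf k_{H_0},\quad\msf g=\msf k_{H_1}\otimes\cdots\otimes\msf k_{H_d}.\]
Fix a bounded domain $D\subset\R^d$; its boundary need not be regular. For $\ka\geq0$, the Dirichlet PAM with flat initial condition is the equation
\[\partial_tu_\ka=\big(\tfrac12\Delta+\ka\xi\big)u_\ka\ \text{ in }D,\qquad u_\ka=0\ \text{ on }\partial D,\qquad u_\ka(0,\cdot)=\one_D.\]
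We write $\msf M_\ka(t)=\int_Du_\ka(t,x)\dd x$ for its total mass, understood in the renormalized Stratonovich sense of Section \ref{S:Mass}. The contribution of the noise to the mass is
\[\msf Q_\ka(t)=\msf M_\ka(t)-\msf M_0(t).\]

\subsection{Main Result}

The following hypothesis, taken from \cite{GLP}, is in force throughout.

\begin{assumption}\label{A}
We have $H_0\in[1/2,1]$ and $H_1,\ldots,H_d\in[1/2,1)$. With $H=H_1+\cdots+H_d$, the positive number $a=d-H$ satisfies
\[a\leq1\qquad\text{and}\qquad a<2H_0-1/2.\]
\end{assumption}

\begin{notation}
Set $\rho=2H_0-1-a\in(-1/2,1)$ and
\[A=\frac1{2^H}\prod_{j=1}^d\frac{\Ga(2H_j+1)}{\Ga(H_j)},\qquad
\mf b=H_0(2H_0-1)A,\qquad
\mf c=\left(\int_{D^2}\msf g(x-y)\dd x\dd y\right)^{1/2}.\]
The symbol $\sim$ denotes asymptotic equivalence as $t\to0$, and $\|Y\|_n=\E[|Y|^n]^{1/n}$. The letter $C$ stands for finite constants that depend at most on the Hurst indices, $D$, and $\ka$.
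\end{notation}

Our purpose is to give a new proof of the main theorem of \cite{GLP}:

\begin{theorem}[Gaudreau Lamarre and Pan]\label{T:Main}
Let $\ka>0$. Under Assumption \ref{A}, the mean of $\msf Q_\ka(t)$ behaves as follows.
\begin{enumerate}
\item If $\rho\neq0$ and $H_0>1/2$, then $\displaystyle\E[\msf Q_\ka(t)]\sim\frac{\ka^2\mf b|D|}{(1+\rho)\rho}\,t^{1+\rho}$.
\item If $\rho=0$, then $\E[\msf Q_\ka(t)]\sim-\ka^2\mf b|D|\,t\log(1/t)$.
\item If $H_0=1/2$ (which forces $\rho<0$), then $\E[\msf Q_\ka(t)]=0$ for all $t>0$.
\end{enumerate}
In each of these cases,
\begin{equation}\label{E:Var}
\sqrt{\Var[\msf Q_\ka(t)]}\sim\ka\mf c\,t^{H_0}.
\end{equation}
\end{theorem}

No result on intersection local times or on the PAM is assumed. Besides textbook facts, we use only the Burkholder--Davis--Gundy inequality with the constant of \cite[Appendix]{CK}: a continuous martingale $L$ with $L_0=0$ satisfies $\|L_1\|_n\leq2\sqrt n\,\|\langle L\rangle_1^{1/2}\|_n$ for $n\geq2$. By Minkowski's inequality, if $B$ is a Brownian motion in $\R^d$ and $\varphi$ is bounded and progressively measurable, then
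\begin{equation}\label{E:BDG}
\left\|\int_0^1\varphi(r)\cdot\mathrm dB(r)\right\|_n\leq2\sqrt n\sup_{0<r<1}\|\varphi(r)\|_n,\qquad n\geq2.
\end{equation}

\subsection{Earlier Works}

Theorem \ref{T:Main} grew out of the study of planar white noise in \cite{GLP0}. Its proof in \cite{GLP} expresses the first two moments of the mass through Brownian intersection local times, as was done on the whole space in \cite{GuXu,CDOT}, and then expands the exponentials to first order. We keep this framework, and Sections \ref{S:L2} and \ref{S:E} stay close to the corresponding arguments of \cite{GLP}.

More recently, Deya \cite{Deya} constructed the renormalized solution field on the real line for $H_0>1/2$ and $\rho<0$, a setting in which $a\leq1/2$. He too separates a centered self-intersection from a deterministic remainder. He also describes the counterterm as the long-time growth rate of the mean self-intersection, which is the meaning of \eqref{E:dIntegral} below.

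Applying It\^o's formula to a double time integral along a Brownian path is an old idea. It appears in Nelson's work on ultraviolet renormalization (see \cite{GHL,BT} for modern treatments) and in the Tanaka-type formulas of Rosen and Yor (see \cite{Rosen}). The closest precedent for our use of it is due to Hu, Nualart, and Song \cite{HNS}, who combine the Clark--Ocone formula with moment estimates to study renormalized self-intersection local times $\ga$. For planar Brownian motion, their theorem gives $\E[\exp(|\ga|^p)]<\infty$ for $p<1$. Here we need the endpoint $p=1$ for a small multiple of $\ga$, as well as singular time weights and mutual intersections. Lemma \ref{L:Occupation}, proved by Kac's moment method \cite{Kac}, supplies all three.

\subsection{Organization and Outline of the Simplifications}

Section \ref{S:Mass} defines the total mass, and Section \ref{S:ILT} contains the estimates. Sections \ref{S:L2}--\ref{S:Var} deduce the existence of the mass and the two halves of Theorem \ref{T:Main}. The argument is shorter than that of \cite{GLP} in three places.
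\begin{enumerate}
\item {\bf Integrability.} In \cite{GLP}, this rests on Chen's moment bounds for mutual intersections \cite{Chen}, a dyadic triangle decomposition, and an iterated H\"older argument quoted from \cite{CDOT} (see also \cite{LeGall}). Sections \ref{S:Occupation} and \ref{S:Moments} replace these three steps, and make no distinction according to the sign of $\rho$.
\item {\bf Renormalization.} In \cite{GLP}, the mean self-intersection is analyzed in four lemmas on Fourier integrals, ending with a hypergeometric identity. In Section \ref{S:Mean} we stay in the time variable, where dominated convergence suffices.
\item {\bf Fluctuations.} In \cite{GLP}, the variance requires a lemma with three cases for $H_0$, a truncation for the upper bound, and an interior approximation of $D$ for the lower bound. The pathwise inequality \eqref{E:Pathwise} lets us make a single expansion instead.
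\end{enumerate}

\section{Renormalization and the Total Mass}\label{S:Mass}

The mollifier and counterterms below are exactly those of \cite{GLP}. Let
\[\msf q_\eps(s)=\frac{\eps}{\pi(\eps^2+s^2)},\qquad\msf p_\eps(x)=\frac{\e^{-|x|^2/2\eps}}{(2\pi\eps)^{d/2}},\qquad
\msf h_\eps=\msf h*\msf q_\eps,\qquad\msf g_\eps=\msf g*\msf p_\eps.\]
The continuous Gaussian fields $\xi_\eps=\xi*(\msf q_{\eps/2}\otimes\msf p_{\eps/2})$ have covariances
\begin{equation}\label{E:Cov}
\E\big[\xi_{\eps_1}(s,x)\xi_{\eps_2}(t,y)\big]=\msf h_{\bar\eps}(s-t)\msf g_{\bar\eps}(x-y),\qquad\bar\eps=(\eps_1+\eps_2)/2.
\end{equation}
Let $B$ be a standard Brownian motion in $\R^d$ independent of $\xi$, and let $\tau^x$ be the exit time of $x+B$ from $D$. The mollified mass is given by the Feynman--Kac formula
\[\msf M_{\ka,\eps}(t)=\int_D\E_B\left[\one_{\{\tau^x>t\}}\exp\left(\ka\int_0^t\xi_\eps\big(t-s,x+B(s)\big)\dd s\right)\right]\dd x,\]
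where $\E_B$ averages over $B$ only. In particular, $\msf M_0(t)=\int_D\mathbf P[\tau^x>t]\dd x$. Since $D$ is open and bounded, dominated convergence gives
\begin{equation}\label{E:Loss}
|D|-\msf M_0(t)=\int_D\mathbf P[\tau^x\leq t]\dd x\to0\qquad\text{as }t\to0.
\end{equation}

\begin{definition}
The counterterm $\msf c(\eps)$ equals $0$ if $\rho>0$, equals $\mf b\log(1/\eps)$ if $\rho=0$, and equals $\mf d\,\eps^\rho$ if $\rho<0$. In the last case $H_0<1$, and
\begin{equation}\label{E:d}
\mf d=\frac{A\,\Ga(2H_0+1)\Ga(-\rho)}{\Ga(H_0)\Ga(1-H_0)\Ga(a)}
\int_0^{\pi/2}(\cos\phi)^{1-2H_0}(\sin\phi)^{a}(\cos\phi+\sin\phi)^{\rho}\dd\phi.
\end{equation}
\end{definition}

The next statement, proved in Section \ref{S:L2}, defines $\msf M_\ka(t)$.

\begin{proposition}\label{P:L2}
For each $\ka>0$ there is $\vartheta_\ka\in(0,\infty]$, with $\vartheta_\ka=\infty$ if $a<1$, such that
\[\msf M_\ka(t):=\lim_{\eps\to0}\e^{-\ka^2t\msf c(\eps)}\msf M_{\ka,\eps}(t)\]
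exists in $L^2$ whenever $0<t<\vartheta_\ka$.
\end{proposition}

\section{Intersection Local Times and Main Estimates}\label{S:ILT}

\subsection{Main Statements}

Let $B_1,B_2$ be independent copies of $B$, with exit times $\tau_1^x,\tau_2^x$.

\begin{definition}
For $\eps,t>0$ and $z\in\R^d$, the approximate self-intersection and mutual intersection local times are
\begin{align*}
\be_t^\eps(B)&=\int_0^t\int_0^u\msf h_\eps(u-s)\,\msf g_\eps\big(B(u)-B(s)\big)\dd s\dd u,\\
\al_t^\eps(z)&=\int_0^t\int_0^t\msf h_\eps(u-s)\,\msf g_\eps\big(z+B_2(u)-B_1(s)\big)\dd s\dd u.
\end{align*}
Both are nonnegative. (Our $\be_t^\eps$ is half of the one in \cite{GLP}.) Whatever the sign of $\rho$, we set $\ga_t^\eps(B)=\be_t^\eps(B)-\E[\be_t^\eps(B)]$.
\end{definition}

Theorem \ref{T:Main} rests on two propositions. The first controls the random parts of these functionals, and the second controls the mean that was subtracted.

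\begin{proposition}\label{P:Moments}
For all $\eps,t>0$, $z\in\R^d$, and integers $n\geq1$,
\begin{equation}\label{E:Moments}
\|\ga_t^\eps(B)\|_n+\|\al_t^\eps(z)\|_n\leq C\,n^{(1+a)/2}\,t^{1+\rho}.
\end{equation}
Moreover, $\ga_t^\eps(B)$ and $\al_t^\eps(z)$ converge in $L^2$ as $\eps\to0$. If $H_0=1/2$, then the limit of $\ga_t^\eps(B)$ is zero.
\end{proposition}

\begin{proposition}\label{P:Mean}
There is a constant $\mf e\in\R$ such that, for all $t>0$,
\[\msf r(t):=\lim_{\eps\to0}\big(\E[\be_t^\eps(B)]-t\msf c(\eps)\big)=
\begin{cases}
\dfrac{\mf b}{(1+\rho)\rho}\,t^{1+\rho}&\rho\neq0,\\[8pt]
-\mf b\,t\log(1/t)+\mf e\,t&\rho=0.
\end{cases}\]
\end{proposition}

We will use \eqref{E:Moments} in the following form.

\begin{corollary}\label{C:Exp}
Let $X=|\ga_t^{\eps_1}(B_1)|+|\ga_t^{\eps_2}(B_2)|+\al_t^{\bar\eps}(z)$, and fix $\lambda>0$. Then $\sup_{\eps_1,\eps_2,z}\E[\e^{\lambda X}]$ is finite for small $t$, and for all $t$ if $a<1$. For every fixed integer $k\geq1$, uniformly in $\eps_1,\eps_2,z$,
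\begin{equation}\label{E:Exp}
\E\big[X^k\e^{\lambda X}\big]=O\big(t^{k(1+\rho)}\big)\qquad\text{as }t\to0.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{E:Moments} and $n^n\leq\e^nn!$,
\[\E[\e^{\lambda X}]\leq1+\sum_{n\geq1}\big(C\lambda t^{1+\rho}n^{-(1-a)/2}\big)^n.\]
As $a\leq1$, the right side is at most $2$ for small $t$. It is always finite if $a<1$. Now \eqref{E:Exp} follows from Cauchy--Schwarz and \eqref{E:Moments}.
\end{proof}

\subsection{The Mollified Kernels}

For $K<1$, the spectral representation of fractional Gaussian noise is the distributional identity
\[\msf k_K(z)=\sigma_K\int_\R\e^{\mathrm i\omega z}|\omega|^{1-2K}\dd\omega,\qquad\sigma_K=\frac{\Ga(2K+1)}{2\Ga(K)\Ga(1-K)}.\]
Hence $\msf g_v(x)=\prod_{j=1}^d\sigma_{H_j}\int_\R\e^{\mathrm i\omega x_j-v\omega^2/2}|\omega|^{1-2H_j}\dd\omega$. This is a smooth solution of the heat equation for $v>0$, and
\begin{equation}\label{E:g}
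\begin{gathered}
0\leq\msf g_v(x)\leq\msf g_v(0)=Av^{-a},\qquad\E\big[\msf g_v(x+B(s))\big]=\msf g_{v+s}(x),\\
|\nabla\msf g_v(x)|\leq Cv^{-1/2}\msf g_{2v}(x).
\end{gathered}
\end{equation}
The gradient bound follows by convolving $|\nabla\msf p_v|\leq Cv^{-1/2}\msf p_{2v}$ with $\msf g\geq0$.

In the time variable, $\msf h_\eps\equiv1$ if $H_0=1$. Otherwise,
\begin{equation}\label{E:hFormula}
\msf h_\eps(s)=2\sigma_{H_0}\int_0^\infty\e^{-\eps\omega}\cos(s\omega)\,\omega^{1-2H_0}\dd\omega
=2\sigma_{H_0}\Ga(2-2H_0)\operatorname{Re}\big[(\eps+\mathrm is)^{2H_0-2}\big].
\end{equation}
Euler's reflection formula gives $2\sigma_{H_0}\Ga(2-2H_0)\cos(\pi(1-H_0))=H_0(2H_0-1)$. Thus, for every $H_0\in[1/2,1]$,
\begin{equation}\label{E:h}
0\leq\msf h_\eps(s)\leq C|s|^{2H_0-2},\qquad
\msf h_1(s)=H_0(2H_0-1)s^{2H_0-2}+O(s^{2H_0-3})\quad(s\to\infty).
\end{equation}

The masses that $\msf h$ and $\msf g$ assign to the translates of a bounded set are uniformly bounded. Convolution with a probability density preserves such bounds, so
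\begin{equation}\label{E:Local}
\sup_{\eps>0,\,y\in\R}\int_0^1\msf h_\eps(y-s)\dd s\leq C,\qquad
\sup_{\eps>0,\,y\in\R^d}\int_D\msf g_\eps(y-x)\dd x\leq C.
\end{equation}
Monotone convergence in the spectral representation shows that, as $\eps\downarrow0$,
\begin{equation}\label{E:Time}
\int_{[0,t]^2}\msf h_\eps(u-s)\dd s\dd u\ \uparrow\ \int_{[0,t]^2}\msf h(u-s)\dd s\dd u=t^{2H_0}.
\end{equation}
Finally, if $f$ is continuous on a compact interval $I$, then $\msf h*(f\one_I)$ is bounded, and continuous off $\partial I$. Since $\msf q_\eps$ is an approximate identity,
\begin{equation}\label{E:Weak}
\lim_{\eps\to0}\int_I\msf h_\eps(u-s)f(s)\dd s=\big(\msf h*(f\one_I)\big)(u),\qquad u\notin\partial I.
\end{equation}

\subsection{An Occupation Estimate}\label{S:Occupation}

If $H_0=1/2$, set $\theta=0$. Otherwise, Assumption \ref{A} allows us to fix $\theta$ with $\max\{0,a-1/2\}<\theta<\min\{a,2H_0-1\}$. In both cases,
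\begin{equation}\label{E:theta}
a-1/2<\theta<a.
\end{equation}

\begin{lemma}\label{L:Occupation}
For $\eps,v>0$, $y\in\R$, and $x\in\R^d$, let
\[Y=\int_0^1\msf h_\eps(y-s)\,\msf g_v\big(x+B(s)\big)\dd s.\]
Then $0\leq Y\leq Cv^{-a}$, and $\|Y\|_n\leq Cv^{-a}\min\{1,nv\}^\theta$ for all integers $n\geq1$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{E:g} and \eqref{E:Local}. It remains to show that $\|Y\|_n\leq Cv^{\theta-a}n^\theta$ when $H_0>1/2$. Choose conjugate exponents $p,p'$ with $2-2H_0<1/p<1-\theta$. Then $\theta p'<1$, and by \eqref{E:h} the weight $w(s)=\msf h_\eps(y-s)$ satisfies $\int_0^1w(s)^p\dd s\leq C$.

By \eqref{E:g}, we have $\E[\msf g_v(x'+B(s))]\leq A(v+s)^{-a}\leq Av^{\theta-a}s^{-\theta}$ for every $x'\in\R^d$. Let $S_n=\{0=s_0<s_1<\cdots<s_n<1\}$. The Markov property, followed by H\"older's inequality, yields
\begin{align*}
\E[Y^n]&\leq n!\,(Av^{\theta-a})^n\int_{S_n}\prod_{k=1}^nw(s_k)(s_k-s_{k-1})^{-\theta}\dd s\\
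&\leq n!\,(Av^{\theta-a})^n\left(\frac{C^n}{n!}\right)^{1/p}\left(\int_{S_n}\prod_{k=1}^n(s_k-s_{k-1})^{-\theta p'}\dd s\right)^{1/p'}.
\end{align*}
Since $1\leq\e^n\prod_k\e^{-n(s_k-s_{k-1})}$ on $S_n$, the last integral is at most
\[\left(\e\int_0^\infty\e^{-ns}s^{-\theta p'}\dd s\right)^n=\big(Cn^{\theta p'-1}\big)^n.\]
Therefore $\E[Y^n]\leq(Cv^{\theta-a}n^\theta)^n(n!/n^n)^{1/p'}\leq(Cv^{\theta-a}n^\theta)^n$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Moments}}\label{S:Moments}

The kernels scale as $\msf h_\eps(ts)=t^{2H_0-2}\msf h_{\eps/t}(s)$ and $\msf g_\eps(\sqrt t\,x)=t^{-a}\msf g_{\eps/t}(x)$. Hence $\ga_t^\eps$ and $\al_t^\eps(z)$ equal $t^{1+\rho}\ga_1^{\eps/t}$ and $t^{1+\rho}\al_1^{\eps/t}(z/\sqrt t)$, evaluated on the Brownian motions $t^{-1/2}B(t\,\cdot)$ and $t^{-1/2}B_i(t\,\cdot)$. We may thus take $t=1$. We may also take $n\geq2$.

\subsubsection{It\^o's Formula}

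Because $\msf g_v$ solves the heat equation, for $s<u$ we have
\[\msf g_\eps\big(B(u)-B(s)\big)=\msf g_{\eps+u-s}(0)+\int_s^u\nabla\msf g_{\eps+u-r}\big(B(r)-B(s)\big)\cdot\mathrm dB(r).\]
Likewise, adding all of $B_1$ to the initial $\sigma$-field of $B_2$, for all $s,u$ we have
\begin{multline*}
\msf g_\eps\big(z+B_2(u)-B_1(s)\big)=\msf g_{\eps+u}\big(z-B_1(s)\big)\\
+\int_0^u\nabla\msf g_{\eps+u-r}\big(z+B_2(r)-B_1(s)\big)\cdot\mathrm dB_2(r).
\end{multline*}
Integrate these identities against $\msf h_\eps(u-s)$. All integrands are bounded for fixed $\eps>0$, so the stochastic Fubini theorem gives
\begin{equation}\label{E:Ito}
\begin{aligned}
\ga_1^\eps(B)&=\int_0^1\left(\int_r^1V_\eps(r,u)\dd u\right)\cdot\mathrm dB(r),\\
\al_1^\eps(z)&=\int_0^1U_\eps(u)\dd u+\int_0^1\left(\int_r^1W_\eps(r,u)\dd u\right)\cdot\mathrm dB_2(r),
\end{aligned}
\end{equation}
where, for $0<r<u<1$,
\begin{align*}
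U_\eps(u)&=\int_0^1\msf h_\eps(u-s)\,\msf g_{\eps+u}\big(z-B_1(s)\big)\dd s,\\
V_\eps(r,u)&=\int_0^r\msf h_\eps(u-s)\,\nabla\msf g_{\eps+u-r}\big(B(r)-B(s)\big)\dd s,\\
W_\eps(r,u)&=\int_0^1\msf h_\eps(u-s)\,\nabla\msf g_{\eps+u-r}\big(z+B_2(r)-B_1(s)\big)\dd s.
\end{align*}

\subsubsection{Moments}

Once the gradients are bounded by \eqref{E:g}, Lemma \ref{L:Occupation} applies to all three integrals. For $U_\eps$ and $W_\eps$, condition on $B_2$ and use the Brownian motion $-B_1$. For $V_\eps$, substitute $s\mapsto r-s$. The path $B(r)-B(r-s)$ is a Brownian motion on $[0,r]\subset[0,1]$, and the weight becomes $\msf h_\eps(y-s)$ with $y=r-u$, because $\msf h_\eps$ is even.

By \eqref{E:theta}, the functions $v^{\theta-a}$ and
\[\psi_n(v)=v^{-a-1/2}\min\{1,nv\}^\theta\]
are decreasing on $(0,\infty)$ and integrable on $(0,1)$. We may therefore drop $\eps$ from the resulting bounds:
\begin{equation}\label{E:UVW}
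\|U_\eps(u)\|_n\leq Cn^\theta u^{\theta-a},\qquad\|V_\eps(r,u)\|_n+\|W_\eps(r,u)\|_n\leq C\psi_n(u-r).
\end{equation}
Splitting the integral at $1/n$ and using $a-1/2\leq a/2$, we get
\[\int_0^1\psi_n(v)\dd v\leq Cn^{a-1/2}+\int_{1/n}^1v^{-1-a/2}\dd v\leq Cn^{a/2}.\]
By Minkowski's inequality and \eqref{E:BDG}, both stochastic integrals in \eqref{E:Ito} have $L^n$ norm at most $Cn^{(1+a)/2}$. The integral of $U_\eps$ has norm at most $Cn^\theta$, and $\theta<a\leq(1+a)/2$. This proves \eqref{E:Moments}.

\subsubsection{Limits}

Fix $0<r<u<1$ and the Brownian paths. In each of $U_\eps$, $V_\eps$, and $W_\eps$, the factor that multiplies $\msf h_\eps(u-s)$ converges uniformly in $s$ to a continuous function as $\eps\to0$. By \eqref{E:Local} and \eqref{E:Weak}, the three integrals converge. They are bounded by the constant $C(u-r)^{-a-1/2}$, so they also converge in $L^2$.

Now apply dominated convergence to the $L^2$ distances from the limits, first in $u$ and then in $r$, using \eqref{E:UVW} with $n=2$. Together with It\^o's isometry, this shows that every term of \eqref{E:Ito} converges in $L^2$.

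If $H_0=1/2$, then $\msf h=\delta_0$. Since $u\notin[0,r]$, the limit of $V_\eps(r,u)$ given by \eqref{E:Weak} is zero, and so $\ga_1^\eps(B)\to0$.\qed

\subsection{Proof of Proposition \ref{P:Mean}}\label{S:Mean}

By \eqref{E:g},
\[\E[\be_t^\eps(B)]=\int_0^t(t-v)\,\msf m_\eps(v)\dd v,\qquad
\msf m_\eps(v)=A\,\msf h_\eps(v)(\eps+v)^{-a}=\eps^{\rho-1}\msf m_1(v/\eps).\]
The function $\msf m_1$ is bounded, and \eqref{E:h} gives
\begin{equation}\label{E:m}
0\leq\msf m_\eps(v)\leq Cv^{\rho-1},\qquad\msf m_1(v)=\mf b\,v^{\rho-1}+O(v^{\rho-2})\quad(v\to\infty).
\end{equation}
In particular, $\msf m_\eps(v)\to\mf b\,v^{\rho-1}$ as $\eps\to0$. In each case below, the first bound in \eqref{E:m} justifies dominated convergence.

\subsubsection{The Case $\rho>0$}

We obtain directly
\[\msf r(t)=\mf b\int_0^t(t-v)v^{\rho-1}\dd v=\frac{\mf b\,t^{1+\rho}}{(1+\rho)\rho}.\]

\subsubsection{The Case $\rho=0$}

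Here $\int_0^tv\,\msf m_\eps(v)\dd v\to\mf bt$. By \eqref{E:m}, there is a constant $\mf e_0$ such that
\[\int_0^t\msf m_\eps(v)\dd v=\int_0^{t/\eps}\msf m_1(v)\dd v=\mf b\log(t/\eps)+\mf e_0+o(1)\qquad\text{as }\eps\to0.\]
The claim follows with $\mf e=\mf e_0-\mf b$.

\subsubsection{The Case $\rho<0$}

We check below that
\begin{equation}\label{E:dIntegral}
\mf d=\int_0^\infty\msf m_1(v)\dd v,\qquad\text{that is,}\qquad\msf c(\eps)=\int_0^\infty\msf m_\eps(v)\dd v.
\end{equation}
Given this, and since $-1<\rho<0$,
\begin{multline*}
\E[\be_t^\eps(B)]-t\msf c(\eps)=-\int_0^\infty\min\{v,t\}\,\msf m_\eps(v)\dd v\\
\longrightarrow-\mf b\int_0^\infty\min\{v,t\}\,v^{\rho-1}\dd v=\frac{\mf b\,t^{1+\rho}}{(1+\rho)\rho}.
\end{multline*}
To prove \eqref{E:dIntegral}, write $(1+v)^{-a}=\Ga(a)^{-1}\int_0^\infty\e^{-(1+v)y}y^{a-1}\dd y$ and apply Tonelli's theorem. For each fixed $y>0$, insert \eqref{E:hFormula} and use Fubini's theorem with $\int_0^\infty\e^{-vy}\cos(v\omega)\dd v=y/(\omega^2+y^2)$. The result is
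\[\int_0^\infty\msf m_1(v)\dd v=\frac{2\sigma_{H_0}A}{\Ga(a)}\int_0^\infty\int_0^\infty\e^{-\omega-y}\,\frac{\omega^{1-2H_0}y^a}{\omega^2+y^2}\dd\omega\dd y.\]
In polar coordinates $(\omega,y)=(R\cos\phi,R\sin\phi)$, the integral over $R$ equals $\Ga(-\rho)(\cos\phi+\sin\phi)^\rho$, and we recover \eqref{E:d}.\qed

\section{Proof of Proposition \ref{P:L2}}\label{S:L2}

Set $\msf N_\eps(t)=\e^{-\ka^2\E[\be_t^\eps(B)]}\msf M_{\ka,\eps}(t)$. Given the Brownian paths, the exponents in the Feynman--Kac formula are jointly Gaussian, with covariances determined by \eqref{E:Cov}. Averaging over $\xi$ first, we get
\begin{align}
\label{E:First}
\E[\msf N_\eps(t)]&=\int_D\E\Big[\one_{\{\tau^x>t\}}\e^{\ka^2\ga_t^\eps(B)}\Big]\dd x,\\
\label{E:Second}
\E[\msf N_{\eps_1}(t)\msf N_{\eps_2}(t)]&=\int_{D^2}\E\Big[Z\,\e^{\ka^2\al_t^{\bar\eps}(x_2-x_1)}\Big]\dd x,
\end{align}
where
\[Z=\prod_{i=1}^2\one_{\{\tau_i^{x_i}>t\}}\e^{\ka^2\ga_t^{\eps_i}(B_i)}.\]
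By Corollary \ref{C:Exp} with $\lambda=2\ka^2$, the random variables inside the expectations on the right are bounded in $L^2$, uniformly in the mollification parameters and starting points. This holds for all $t$ below some $\vartheta_\ka$, which we can take to be infinite if $a<1$. By Proposition \ref{P:Moments}, these variables converge in probability.

Hence \eqref{E:Second} has a finite limit as $\eps_1,\eps_2\to0$. It follows that $\msf N_\eps(t)$ is Cauchy in $L^2$; call its limit $\msf N(t)$. Proposition \ref{P:Mean} now shows that $\msf M_\ka(t)$ exists and that
\begin{equation}\label{E:Factor}
\msf M_\ka(t)=\e^{\ka^2\msf r(t)}\,\msf N(t).
\end{equation}

\section{Proof of Theorem \ref{T:Main} Part 1: The Expectation}\label{S:E}

Suppose first that $H_0=1/2$. Then $a<1/2$, so $\vartheta_\ka=\infty$. Also $\mf b=0$ and $\rho<0$, so $\msf r\equiv0$. Since $\ga_t^\eps(B)\to0$, \eqref{E:First} and \eqref{E:Factor} give $\E[\msf M_\ka(t)]=\msf M_0(t)$ for all $t>0$. This is item (3).

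Now let $H_0>1/2$, and abbreviate $\ga=\ga_t^\eps(B)$. By \eqref{E:First},
\[\E[\msf N_\eps(t)]-\msf M_0(t)=|D|\,\E\big[\e^{\ka^2\ga}-1\big]-\int_D\E\Big[\one_{\{\tau^x\leq t\}}\big(\e^{\ka^2\ga}-1\big)\Big]\dd x.\]
Since $\E[\ga]=0$, Taylor's formula and \eqref{E:Exp} show that the first term is $O(t^{2(1+\rho)})$. By Cauchy--Schwarz, \eqref{E:Loss}, and \eqref{E:Exp}, the second is bounded in absolute value by
\[\big(|D|-\msf M_0(t)\big)^{1/2}|D|^{1/2}\,\big\|\e^{\ka^2\ga}-1\big\|_2=o(t^{1+\rho}).\]
Both bounds are uniform in $\eps$, so $\E[\msf N(t)]=\msf M_0(t)+o(t^{1+\rho})$. As $\msf r(t)\to0$ and $\msf M_0(t)\to|D|$, \eqref{E:Factor} yields
\[\E[\msf Q_\ka(t)]=\big(\e^{\ka^2\msf r(t)}-1\big)\msf M_0(t)+o(t^{1+\rho})=\ka^2|D|\,\msf r(t)\big(1+o(1)\big)+o(t^{1+\rho}).\]
Because $\mf b>0$, Proposition \ref{P:Mean} gives $t^{1+\rho}=O(|\msf r(t)|)$. Thus $\E[\msf Q_\ka(t)]\sim\ka^2|D|\,\msf r(t)$, which proves items (1) and (2).

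\section{Proof of Theorem \ref{T:Main} Part 2: The Variance}\label{S:Var}

Take $\eps_1=\eps_2=\eps$, write $\al=\al_t^\eps(x_2-x_1)$, and let $X$ be as in Corollary \ref{C:Exp} with $z=x_2-x_1$. All asymptotics in this section are as $t\to0$, uniformly in $0<\eps\leq t$. By \eqref{E:First} and \eqref{E:Second},
\[\Var[\msf N_\eps(t)]=\int_{D^2}\E\big[Z(\e^{\ka^2\al}-1)\big]\dd x=\ka^2I_1+\ka^2I_2+I_3,\]
where
\begin{gather*}
I_1=\int_{D^2}\E[\al]\dd x,\qquad I_2=\int_{D^2}\E\big[(Z-1)\al\big]\dd x,\\
I_3=\int_{D^2}\E\big[Z(\e^{\ka^2\al}-1-\ka^2\al)\big]\dd x.
\end{gather*}
The key observation follows from \eqref{E:Local} and \eqref{E:Time}. For every pair of paths and every value of the other starting point,
\begin{equation}\label{E:Pathwise}
\int_D\al_t^\eps(x_2-x_1)\dd x_i\leq C\int_{[0,t]^2}\msf h_\eps(u-s)\dd s\dd u\leq Ct^{2H_0},\qquad i=1,2.
\end{equation}

\subsection{The Leading Term}

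The function $\chi(z)=|D\cap(D+z)|$ is continuous and compactly supported, so $\msf g*\chi$ is bounded and continuous. Therefore
\[G(v):=\int_{D^2}\msf g_v(x_2-x_1)\dd x=(\msf p_v*\msf g*\chi)(0)\longrightarrow(\msf g*\chi)(0)=\mf c^2>0\qquad\text{as }v\to0.\]
Using \eqref{E:g}, and then $\msf h_\eps\geq0$ and $\eps+s+u\leq3t$, we find
\[I_1=\int_{[0,t]^2}\msf h_\eps(u-s)\,G(\eps+s+u)\dd s\dd u=\big(\mf c^2+o(1)\big)\int_{[0,t]^2}\msf h_\eps(u-s)\dd s\dd u.\]

\subsection{The Error Terms}

For $I_2$, note that
\[|Z-1|\leq\big(\e^{\ka^2(|\ga_t^\eps(B_1)|+|\ga_t^\eps(B_2)|)}-1\big)+\one_{\{\tau_1^{x_1}\leq t\}}+\one_{\{\tau_2^{x_2}\leq t\}}.\]
None of the three summands depends on both $x_1$ and $x_2$. For each summand, we use \eqref{E:Pathwise} to integrate $\al$ over a variable on which that summand does not depend. With \eqref{E:Exp} and \eqref{E:Loss}, this gives
\[|I_2|\leq Ct^{2H_0}\big(t^{1+\rho}+|D|-\msf M_0(t)\big)=o(t^{2H_0}).\]

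For $I_3$, we have
\[0\leq Z(\e^{\ka^2\al}-1-\ka^2\al)\leq\ka^4\al^2Z\e^{\ka^2\al}\leq\ka^4\al^{2/3}X^{4/3}\e^{\ka^2X}.\]
H\"older's inequality, \eqref{E:Pathwise}, and \eqref{E:Exp} then imply that
\[0\leq I_3\leq\ka^4I_1^{2/3}\left(\int_{D^2}\E\big[X^4\e^{3\ka^2X}\big]\dd x\right)^{1/3}\leq Ct^{(4H_0+4(1+\rho))/3}.\]
This is $o(t^{2H_0})$, because $4(1+\rho)>2\geq2H_0$.

\subsection{Conclusion}

Adding the three terms and letting $\eps\to0$ with the help of \eqref{E:Time}, we obtain $\Var[\msf N(t)]\sim\ka^2\mf c^2t^{2H_0}$. By \eqref{E:Factor}, $\Var[\msf Q_\ka(t)]=\e^{2\ka^2\msf r(t)}\Var[\msf N(t)]$, and $\msf r(t)\to0$. This proves \eqref{E:Var} and completes the proof of Theorem \ref{T:Main}.\qed

\end{document}
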